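\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem*{theorem}{Theorem}
\newtheorem*{proposition}{Proposition}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\E}{\mathcal E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\tX}{\tilde X}
\newcommand{\tphi}{\tilde\varphi}

\begin{document}

\title[The C*-envelope of a semicrossed product]
{The C*-envelope of a semicrossed product\\ by a telescoping sum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Peters proved that the C*-envelope of the semicrossed product of $C(X)$
by a continuous surjection is the crossed product of the minimal
homeomorphism extension. We give a one-page proof from the definitions.
A telescoping sum replaces the dilation theorems, gauge-invariant
uniqueness theorems and ideal theory of earlier proofs. In a supplement
we also verify the universal property of the envelope directly, without
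the theorems of Arveson and Hamana.
\end{abstract}
\maketitle

\section{The theorem}

Let $X$ be a compact Hausdorff space and $\varphi\colon X\to X$ a
continuous surjection. Write $\alpha(f)=f\circ\varphi$ for $f\in C(X)$.

\subsection*{The semicrossed product}
A \emph{covariant pair} $(\pi,T)$ is a unital $*$-representation $\pi$
of $C(X)$ on a Hilbert space, together with a contraction $T$ such that
\[
 \pi(f)T=T\pi(\alpha(f)),\qquad f\in C(X).
\]
Let $\A_0$ be the algebra of polynomials $\sum_{n=0}^dU^nf_n$ with
$f_n\in C(X)$ and $fU=U\alpha(f)$. Elements of $M_k(\A_0)$ have the same
form with $f_n\in M_k(C(X))$. The semicrossed product
$\A=C(X)\rtimes_\varphi\Z^+$ is the completion of $\A_0$ for the matrix norms
\[
 \Big\|\sum U^nf_n\Big\|
 =\sup\Big\{\Big\|\sum T^n\pi(f_n)\Big\| :
 (\pi,T)\text{ covariant, $T$ an isometry}\Big\}.
\]
Throughout, representations are applied to matrices entrywise, and
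single operators such as $T$ act diagonally.

\subsection*{The crossed product}
The minimal homeomorphism extension of $(X,\varphi)$ is the compact
space of two-sided orbits with its shift:
\[
 \tX=\{y\in X^{\Z}:\varphi(y_j)=y_{j+1}\text{ for all }j\},
 \qquad \tphi(y)_j=y_{j+1}.
\]
(Section~\ref{s:remarks} checks this against the abstract definition.)
Since $\varphi$ is onto, so is the map $p\colon\tX\to X$, $p(y)=y_0$. We
identify $f\in C(X)$ with $f\circ p\in C(\tX)$.

The crossed product $\B=C(\tX)\rtimes_{\tphi}\Z$ is the universal
unital C*-algebra generated by $C(\tX)$ and a unitary $u$ with
$u^*gu=g\circ\tphi$. It is the closed span of the elements $u^ng$ with
$n\in\Z$ and $g\in C(\tX)$. By universality, each $y\in\tX$ gives a
$*$-representation $\Pi_y$ of $\B$ on $\ell^2(\Z)$:
\[
 \Pi_y(u)e_j=e_{j+1},\qquad \Pi_y(g)e_j=g(\tphi^j(y))\,e_j .
\]

\subsection*{The envelope}
A \emph{C*-cover} of $\A$ is a unital completely isometric homomorphism
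of $\A$ into a C*-algebra generated by its image. A cover is the
\emph{C*-envelope} if no quotient map by a nonzero ideal is completely
isometric on $\A$, that is, if the Shilov ideal is zero
\cite{Arv,Ham}.

\begin{theorem}[{Peters \cite[Theorem 4]{P06}}]
The C*-envelope of $C(X)\rtimes_\varphi\Z^+$ is
$C(\tX)\rtimes_{\tphi}\Z$. More precisely:
\begin{enumerate}
\item[(a)] The map $\sum U^nf_n\mapsto\sum u^nf_n$ extends to a
completely isometric homomorphism $\A\to\B$.
\item[(b)] Its image generates $\B$, and every $*$-homomorphism on $\B$
that is isometric on this image is injective.
\end{enumerate}
\end{theorem}

\section{Earlier proofs, and what is new}

Most of the work in the known proofs lies in the embedding (a), which
goes back to \cite{P84}. See \cite{Survey} for a survey.

\begin{itemize}
\item Peters \cite{P06} obtains (a) from the norm formula of
\cite[Corollary II.8]{P84}, Tomiyama's description of the ideals of
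$\B$, and separate estimates at periodic points. He obtains (b) by
approximation and multiplication by a power of $u$.

\item The shortest published proof we know is that of Kakariadis and
Katsoulis \cite[Proposition 2.2 and Theorem 2.5]{KK}, which allows
noncommutative coefficients. For (a) it extends a representation to the
direct limit algebra and quotes two gauge-invariant uniqueness theorems,
one for the Fock representation and one for the regular representation.
For (b) it uses the existence and gauge invariance of the Shilov ideal,
and the structure of ideals in a direct limit.

\item One can instead dilate each covariant pair to a unitary pair.
Muhly and Solel \cite{MS06} do this by an infinite sequence of
Hahn--Banach extensions and GNS constructions, followed by a Sch\"affer
dilation. The unitary pair is then extended to the direct limit, as in
\cite{Kak}. Dilation methods for other semigroups are developed in
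\cite{DFK}.

\item The theorem also follows from the identification of the envelope
of a tensor algebra with a Cuntz--Pimsner algebra \cite{MS98,KKr}, once
that algebra is identified with $\B$.
\end{itemize}

Our contribution is a proof that needs none of this machinery. We show
that $\sum T^n\pi(f_n)$ is a limit of products $R_N\pi(F_N)R_N^*$. Here
$R_N$ is a contraction, and $F_N$ is a finite matrix over $C(X)$ whose
value at each point is a corner of some $\Pi_y(\sum u^nf_n)$. Only
forward iterates of $\varphi$ occur in $F_N$, so $\pi$ can be applied to
it as it stands. No representation has to be extended or decomposed, and
we never need to know that the $\Pi_y$ form a faithful family. The proof
uses only the Stone--Weierstrass theorem, positive square roots, the
contractivity of $*$-homomorphisms, and the existence of a faithful
representation of a C*-algebra.

Two ideas are borrowed. The row $R_N$ is a finite section of the adjoint
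of the Poisson kernel, familiar from proofs of von Neumann's inequality;
see Popescu \cite{Pop} and, for correspondences, Muhly and Solel
\cite{MS09}. Multiplying by a power of $u$ in (b) is Peters' idea, which
we use with a small correction. Lemma~8 of \cite{P06} asserts that
$\bigcup_m u^m\A u^{-m}$ is dense in $\B$, and this fails when $X$ is a
point. The set that is needed is $\bigcup_m\A u^{-m}$.

Section~\ref{s:proof} is the entire proof of the theorem.
Section~\ref{s:univ} is an optional supplement, whose argument is new as
far as we know.

\section{Proof of the theorem}\label{s:proof}

\begin{proof}[Proof of \textup{(a)}]
Let $F=\sum_{n=0}^du^nf_n\in M_k(\B)$, with $f_n\in M_k(C(X))$. A
faithful representation of $\B$ gives a covariant pair with $T$ unitary
and $\|\sum T^n\pi(f_n)\|=\|F\|$. So it suffices to prove
\begin{equation}\label{e:main}
 \Big\|\sum_{n=0}^dT^n\pi(f_n)\Big\|\le\|F\|
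\end{equation}
for every covariant pair. Replacing $T$ by $rT$ and letting
$r\uparrow1$, we may assume $\|T\|<1$.

The covariance relation and its adjoint give
\[
 \pi(f)TT^*=T\pi(\alpha(f))T^*=TT^*\pi(f).
\]
Hence $D=(1-TT^*)^{1/2}$ commutes with $\pi$. By telescoping,
\begin{equation}\label{e:tele}
 \sum_{j=0}^{m-1}T^jD^2T^{*j}=1-T^mT^{*m},\qquad m\ge1 .
\end{equation}
For $N>d$ define a row and a square matrix by
\[
 R_N=\begin{bmatrix}D&TD&\cdots&T^{N-1}D\end{bmatrix},\qquad
 F_N=\big[\alpha^j(f_{i-j})\big]_{i,j=0}^{N-1},
\]
where $f_n=0$ for $n<0$ and $n>d$. By \eqref{e:tele}, $R_NR_N^*\le1$.

Given $x\in X$, choose $y\in\tX$ with $y_0=x$. For $j\ge0$ we have
$y_j=\varphi^j(x)$, so the $(i,j)$ entry of $\Pi_y(F)$ is
$f_{i-j}(\varphi^j(x))$. Thus $F_N(x)$ is a corner of $\Pi_y(F)$, and
\[
 \|R_N\pi(F_N)R_N^*\|\le\|F_N\|=\sup_{x\in X}\|F_N(x)\|\le\|F\|.
\]
On the other hand, $T^jD\,\pi(\alpha^j(f_n))=\pi(f_n)T^jD$, so
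\eqref{e:tele} gives
\begin{align*}
 R_N\pi(F_N)R_N^*
 &=\sum_{n=0}^d\ \sum_{j=0}^{N-n-1}T^{n+j}D\,\pi(\alpha^j(f_n))\,DT^{*j}\\
 &=\sum_{n=0}^dT^n\pi(f_n)\big(1-T^{N-n}T^{*(N-n)}\big).
\end{align*}
Since $\|T\|<1$, letting $N\to\infty$ proves \eqref{e:main}.
\end{proof}

From now on we regard $\A$ as a subalgebra of $\B$, with $U=u$.

\begin{proof}[Proof of \textup{(b)}]
We claim that the increasing union of subspaces
$\B_0=\bigcup_{m\ge0}\A_0u^{-m}$ is dense in $\B$. For $f\in C(X)$, the
element $u^mfu^{-m}$ is the function $y\mapsto f(y_{-m})$. So the unital
$*$-algebras $u^mC(X)u^{-m}$ increase with $m$, and their union
separates the points of $\tX$. By Stone--Weierstrass this union is dense
in $C(\tX)$. If $g$ belongs to it and $n\in\Z$, write $g=u^mfu^{-m}$
with $m\ge|n|$. Then $u^ng=(u^{n+m}f)u^{-m}\in\B_0$. This proves the
claim, and in particular $\A$ generates $\B$.

Let $q$ be a $*$-homomorphism on $\B$ that is isometric on $\A$. Since
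$q(u)$ is unitary in $q(\B)$, for $F\in\A_0$ we have
\[
 \|q(Fu^{-m})\|=\|q(F)\|=\|F\|=\|Fu^{-m}\|.
\]
So $q$ is isometric on $\B_0$, and hence on $\B$.
\end{proof}

\section{Supplement: the universal property}\label{s:univ}

The envelope is often defined instead as the cover that is a quotient of
every cover. The two definitions agree by Hamana's theorem \cite{Ham}.
For an algebra generated by unitaries one can also use Arveson's
extension theorem and multiplicative domains; compare \cite{Pis}. The
following argument needs neither, so our proof is self-contained under
both definitions.

\begin{proposition}
For every C*-cover $\sigma\colon\A\to\E$ there is a surjective
$*$-homomorphism $q\colon\E\to\B$ with $q(\sigma(F))=F$ for all $F\in\A$.
\end{proposition}

\begin{proof}
Represent $\E$ faithfully and unitally on a Hilbert space. The map
$\sigma$ sends each unitary of $C(X)$ to a contraction with contractive
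inverse, that is, to a unitary. Unitaries span $C(X)$, so $\sigma$
preserves adjoints on $C(X)$. Put $T=\sigma(u)$,
$\Delta=(1-T^*T)^{1/2}$, and
\[
 L=\operatorname{span}\{c\,\Delta\,\sigma(G):c\in\E,\ G\in\A_0\}.
\]
Then $\E L\subseteq L$ and $LT\subseteq L$.

\smallskip
\emph{Step 1: $\|F\|\le\|\sigma(F)+\ell\|$ for all $F\in\A_0$ and
$\ell\in L$.}
Let $\varepsilon>0$ and write $\ell=\sum_{i=1}^kc_i\Delta\sigma(G_i)$.
By moving scalars from $G_i$ to $c_i$, we may assume
$\sum\|G_i\|^2\le\varepsilon$. Since $u$ is unitary, the columns
\[
 Y=(F,G_1,\dots,G_k)^{\mathrm t},\qquad
 Y'=(F,uG_1,\dots,uG_k)^{\mathrm t}
\]
have the same norm $\mu\ge\|F\|$. So do $\sigma(Y)$ and $\sigma(Y')$.
Choose unit vectors $\xi_n$ with $\|\sigma(Y')\xi_n\|\to\mu$. Then
\begin{align*}
 \sum_i\|\Delta\sigma(G_i)\xi_n\|^2
 &=\|\sigma(Y)\xi_n\|^2-\|\sigma(Y')\xi_n\|^2\\
 &\le\mu^2-\|\sigma(Y')\xi_n\|^2\longrightarrow0,
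\end{align*}
so $\ell\xi_n\to0$. Also
$\|\sigma(F)\xi_n\|^2\ge\|\sigma(Y')\xi_n\|^2-\varepsilon$. Therefore
$\|\sigma(F)+\ell\|^2\ge\mu^2-\varepsilon\ge\|F\|^2-\varepsilon$, and
Step~1 follows.

\smallskip
Now let $w$ be a formal linear combination of words in the letters $U$,
$U^*$ and $f\in C(X)$. Write $w_\B$ for its value at $u,u^*,f$, and
$w_\E$ for its value at $T,T^*,\sigma(f)$.

\smallskip
\emph{Step 2: for all large $m$, the element $F=w_\B u^m$ lies in $\A_0$,
and $w_\E T^m\equiv\sigma(F)$ modulo $L$.}
If this holds for $m$, it holds for $m+1$, because $LT\subseteq L$. By
linearity it suffices to treat words, and we use induction on length.
The statement holds for the empty word. It survives prefixing $U$ or
$f$, because $\E L\subseteq L$. To prefix $U^*$, note that
$F'=u^*w_\B u^{m+1}=u^*Fu$ lies in $\A_0$, since it is obtained by
applying $\alpha$ to the coefficients of $F$. Modulo $L$,
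\[
 T^*w_\E T^{m+1}\equiv T^*\sigma(Fu)=T^*T\sigma(F')
 =\sigma(F')-\Delta^2\sigma(F')\equiv\sigma(F').
\]
This completes the induction.

\smallskip
The two steps give
\[
 \|w_\B\|=\|w_\B u^m\|\le\|w_\E T^m\|\le\|w_\E\|.
\]
Hence $w_\E\mapsto w_\B$ is a well-defined contractive $*$-homomorphism
on a dense $*$-subalgebra of $\E$. Its continuous extension $q$
satisfies $q(\sigma(F))=F$ on $\A$, and it is onto because $\A$
generates $\B$.
\end{proof}

\section{Remarks}\label{s:remarks}

\subsection*{The minimal homeomorphism extension}
In \cite{P06}, a \emph{homeomorphism extension} is a homeomorphism
$\psi$ of a compact Hausdorff space $Z$, with a continuous surjection
$r\colon Z\to X$ such that $r\psi=\varphi r$. It is \emph{minimal} if it
is conjugate to every homeomorphism extension lying between it and $X$.
We check that this describes $(\tX,\tphi)$ up to conjugacy.

For any homeomorphism extension, the map $\tilde r\colon Z\to\tX$,
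$\tilde r(z)=(r\psi^j(z))_{j\in\Z}$, is continuous and equivariant, and
$p\tilde r=r$. It is onto: for $y\in\tX$, the nonempty compact sets
$\{z:r\psi^{-m}(z)=y_{-m}\}$ decrease with $m$, and a point of their
intersection maps to $y$. So $\tX$ lies between $Z$ and $X$, and a
minimal $Z$ is conjugate to $\tX$. Conversely, if $s\colon\tX\to Z$ is
an equivariant continuous surjection with $rs=p$, then
$\tilde rs=\mathrm{id}$, so $s$ is a conjugacy. Thus $\tX$ is minimal.

\subsection*{Other conventions}
Inequality \eqref{e:main} holds for all contractions $T$, and equality
is attained by a unitary. So contractive, isometric, co-isometric and
unitary pairs all define the same algebra $\A$.

A later version of \cite{P06} also treats the relation $Uf=\alpha(f)U$.
A pair $(\pi,T)$ satisfies this relation exactly when $(\pi,T^*)$ is
covariant in our sense. By \eqref{e:main}, that semicrossed product is
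$\A^*\subseteq\B$, so by (b) its envelope is again $\B$.

\subsection*{Noncommutative coefficients}
The same proof gives the known version \cite{KK,Kak} for an injective
unital $*$-endomorphism $\alpha$ of a unital C*-algebra $C$. Let
$\tilde C\supseteq C$ be the direct limit, on which $\alpha$ extends to
an automorphism $\tilde\alpha$ with $\bigcup_m\tilde\alpha^{-m}(C)$
dense. This density replaces Stone--Weierstrass in (b). In (a), take a
faithful representation $\rho$ of $\tilde C$ on $K$. Replace the $\Pi_y$
by the representation on $\ell^2(\Z,K)$ in which $u$ is the shift and
$g$ acts as $\operatorname{diag}(\rho(\tilde\alpha^j(g)))_{j\in\Z}$. The
relevant corner of the image of $F$ is $\rho(F_N)$, so again
$\|F_N\|\le\|F\|$. Nothing else in Sections~\ref{s:proof}
and~\ref{s:univ} changes.

\end{document}
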